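\documentclass[10pt]{article}
\usepackage[a4paper,margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\scal}[1]{\langle #1\rangle}
\newcommand{\la}[1]{\overleftarrow{#1}}
\newcommand{\ra}[1]{\overrightarrow{#1}}
\newcommand{\HH}{\mathscr H}
\newcommand{\YY}{\mathscr Y}
\newcommand{\WW}{\mathscr W}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Ent}{Ent}
\allowdisplaybreaks

\begin{document}
\title{Non-Equilibrium Scaling Limits of\\ Random Interfaces with Area Feedback}
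\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study corner flip dynamics on a ring of $N$ sites whose asymmetry is a function of the area under the interface. This function need not be small or regular, and total asymmetry is allowed. Starting from any configuration with a positive density of corners, and under an energy condition that holds for every restoring feedback, we derive the hydrodynamic equation and the non-equilibrium fluctuations. The latter solve a stochastic heat equation with a non-local noise, in which the feedback enters only through the scaling limit of a birth and death chain. For the model of Gon\c{c}alves, Hairer and Ricciuti, with asymmetry of order $N^{-\gamma}$, this determines the fluctuations after the area has reached zero, for every $\gamma\ge0$ and along all even $N$. Around any non-flat profile and for all $\gamma<\frac32$, they are Gaussian but differ from those of symmetric exclusion, even at the level of the density.
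\end{abstract}

\tableofcontents

\section{Introduction}

The large-scale description of a conservative particle system has two layers. The \textit{hydrodynamic limit} is a law of large numbers for the density, and the \textit{fluctuations} are the random correction to it; see \cite{gpv88,kl99}. For nearest-neighbour exclusion on $N$ sites, both depend on the size of the asymmetry. An asymmetry of order $N^{-1}$ turns the heat equation into the viscous Burgers equation \cite{gar88}. At order $N^{-1/2}$ the fluctuations of the height function solve the KPZ equation \cite{bg97}, and at order one the density follows a hyperbolic conservation law \cite{rez91}.

Fluctuations are much harder to obtain out of equilibrium than in equilibrium. For symmetric and weakly asymmetric exclusion they were derived from correlation estimates and exact transformations \cite{dps89,dg91,rav92}. Chang and Yau \cite{cy92} treated one-dimensional Ginzburg--Landau models with initial entropy of order $N$. Jara and Menezes \cite{jm18}, and recently Landim and Sethuraman \cite{ls26}, developed relative entropy methods in dimensions up to three. These require a regular profile and an initial law close in entropy to a product measure. In all of these works the rates are local, and the asymmetry is at most of order $N^{-1}$.

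Gon\c{c}alves, Hairer and Ricciuti \cite{ghr25} introduced a model of a different kind, meant to describe an interface between two materials whose amounts are kept in balance. The height function evolves by \textit{corner flips}, with a bias of size $N^{-\gamma}$ that always pushes the area under it towards zero. For $\gamma=1$ they proved that the density follows the viscous Burgers equation until the area vanishes, and the heat equation afterwards. For $\gamma>\frac67$ and $N/2$ prime, they proved that the stationary density fluctuations are those of symmetric exclusion. They conjectured that this holds for all even $N$ and at least for $\gamma>\frac12$. They also suggested that the rapid switching of the bias could create an additional stochastic term at some critical strength.

Here we develop the non-equilibrium theory of this model at every strength, and we allow the bias to be a general function of the area. Since the area records the integrated current, a strong feedback produces a lattice analogue of the constant-flux, or \textit{Norton}, dynamics of molecular simulation \cite{bs23}.

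\subsection{Main Results}

Our first result (Theorem~\ref{thm:hydro}) says that the path of the area determines the macroscopic shape. Let $u$ be the limiting profile and $A_t$ its area, and set $\chi=1-(\nabla u)^2$ and $\hat\chi=\chi/\int\chi$. Then
\[
\partial_tu=\tfrac12\Delta u+\hat\chi\,\dot A .
\]
In particular, a feedback that holds the area in place gives the heat equation, even if the dynamics are totally asymmetric at every instant.

Our main result (Theorem~\ref{thm:flucts}) identifies the \textit{non-equilibrium fluctuations} around this heat flow. They solve
\[
\partial_t\HH=\tfrac12\Delta\HH+\sqrt\chi\,\dot\WW-\hat\chi\,\scal{\sqrt\chi,\dot\WW}+\hat\chi\,\dot\YY ,
\]
where $\dot\WW$ is a space-time white noise and $\YY$, the limit of the area, is independent of it. The initial condition may be deterministic and its profile merely Lipschitz. For the model of \cite{ghr25} we obtain the limit at every strength (Theorem~\ref{thm:sign}). Once the area has reached zero, there is no transition at the KPZ exponent $\gamma=\frac12$. An additional stochastic term does appear, for every $\gamma<\frac32$, but the density does not feel it when the profile is flat. We also obtain the fluctuations around the Burgers--heat limit of \cite{ghr25}, which jump when the equation changes (Theorem~\ref{thm:jump}).

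The difficulty is that the nonlinear term in the martingale decomposition has an integrand of size $N^{3/2}$, and still of size $N$ after centring. We show that it vanishes in three steps.
\begin{enumerate}[i)]
\item We reverse time with respect to the true law of the process. Up to forward and backward martingales, this replaces the switching bias by a force whose square is bounded by the entropy production. The device is a non-stationary form of the Lyons--Zheng decomposition \cite{lz88}, and the force plays the role of Nelson's current velocity \cite{nel67}.
\item In the spirit of \cite{dpd02}, we split the slopes into a part no larger than white noise and a remainder that satisfies a pathwise energy estimate. A dyadic block scheme, modelled on \cite{gj14,gjs17}, then approximates the density of corners to order $N^{-1/2}$ by a process of bounded variation.
\item We prove that the specific entropy converges at positive times, as Kosygina \cite{kos01} did for simple exclusion. The heat flow then accounts for all of the entropy production, so the force tends to zero. Such comparisons of microscopic and macroscopic dissipation are familiar from the gradient flow approach \cite{fs15}.
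\end{enumerate}
The proof uses no correlation bounds, spectral gap or logarithmic Sobolev inequality.

\subsection{Outline}

Section~\ref{sec:model} contains the definitions and statements. In Section~\ref{sec:hydro} we carry out steps i) and ii) and deduce the hydrodynamic limit. Section~\ref{sec:flucts} contains step iii) and the proof of the fluctuation theorem. Appendix~\ref{app:area} deals with the birth and death chain followed by the area, and Appendix~\ref{app:jump} with the passage from the Burgers equation to the heat equation.

\section{The Model and Main Results}\label{sec:model}

Let $N$ be even, $\T_N=\Z/N\Z$ and $\T=\mathbb R/\Z$. The state space $\Omega_N$ consists of all $h:\T_N\to\Z$ whose slopes $\eta_x:=h(x)-h(x-1)$ lie in $\{-1,1\}$. The variables $(1+\eta_x)/2$ form an exclusion process at half filling. Set
\[
j_x:=\eta_{x+1}-\eta_x,\qquad c_x:=\tfrac12(1-\eta_x\eta_{x+1}),\qquad K:=\sum_xc_x,\qquad Y:=\sum_xh(x).
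\]
Thus $c_x$ indicates a corner at $x$, and $j_x$ equals $2$ at a minimum, $-2$ at a maximum and $0$ elsewhere. There are $K/2\ge1$ corners of each type. Let $h^x$ be obtained from $h$ by adding $j_x$ to $h(x)$, which exchanges $\eta_x$ and $\eta_{x+1}$, and write $D_xf(h):=f(h^x)-f(h)$.

A \textit{feedback} is any function $a_N:\Z\to[-1,1]$. Maxima flip at rate $\frac12(1+a_N(Y))$ and minima at rate $\frac12(1-a_N(Y))$, so the generator is
\begin{equation}\label{eq:rates}
\mathcal L^N=\sum_xr_xD_x,\qquad r_x=\tfrac12c_x-\tfrac14a_N(Y)j_x,\qquad r_xj_x=\tfrac12j_x-a_N(Y)c_x .
\end{equation}
We write $h^N_t$ for the process generated by $N^2\mathcal L^N$, and $u^N_t:=h^N_t/N$. The model of \cite{ghr25} is $a_N(y)=\tanh(N^{-\gamma})\sgn(y)$, with $\sgn(0)=0$.

We identify $x\in\T_N$ with $x/N\in\T$, interpolating linearly when needed. The bracket $\scal{f,g}$ means $N^{-1}\sum_xf_xg_x$ if one argument is a lattice function, and $\int_\T fg$ otherwise. The associated norm is $\|\cdot\|$. We set $\nabla_Nf_x=N(f_{x+1}-f_x)$ and $\Delta_Nf_x=N^2(f_{x+1}-2f_x+f_{x-1})$, and we let $P^N_t=e^{t\Delta_N/2}$ and $P_t=e^{t\Delta/2}$.

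Let $y_n$ be the area after $n$ flips. Maxima and minima are equally numerous, so $(y_n)$ is a Markov chain on $y_0+2\Z$ that moves from $y$ to $y\pm2$ with probability $\frac12(1\mp a_N(y))$. We call it the \textit{area chain}. Our hypotheses are the following.
\begin{enumerate}
\item[(H1)] The initial configurations are deterministic, $u^N_0\to u_0$ uniformly, and $K(h_0^N)\ge\kappa_0N$ for some $\kappa_0>0$.
\item[(H2)] There are weights $w_N:y_0+2\Z\to[0,\infty)$ with $w_N(y_0)=1$ and
\[
w_N(y)(1-a_N(y))=w_N(y+2)(1+a_N(y+2)),
\]
such that $V_N:=\log\sup_yw_N(y)\le C_0N$ for some constant $C_0$.
\end{enumerate}
The process is reversible with respect to $w_N(Y(h))$, and $V_N$ bounds the potential energy that the area can release. Random initial conditions are covered by conditioning.

\begin{remark}
If $|\nabla u_0|<1$ on a set of positive measure, then any sequence with $\|u_0^N-u_0\|_\infty=O(N^{-1})$ satisfies (H1). Indeed, each stretch between two corners contributes $O(N^{-1})$ to $\int(1-|\nabla u_0|)$. Frozen regions are therefore allowed. Completely frozen profiles, with $|\nabla u_0|=1$ almost everywhere, are not covered by our results.
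\end{remark}

\subsection{Hydrodynamic Limit}

Fix $T>0$. Given a profile $u_t$, we write
\[
m_t:=\nabla u_t,\qquad \chi_t:=1-m_t^2,\qquad\hat\chi_t:=\chi_t/\scal{\chi_t,1},\qquad A_t:=\scal{u_t,1}.
\]

\begin{definition}
A function $u\in C([0,T]\times\T)$ is a \textit{weak solution} of
\begin{equation}\label{eq:pde}
\partial_tu_t=\tfrac12\Delta u_t+\hat\chi_t\dot A_t
\end{equation}
if $|m|\le1$, the function $\scal{\chi_t,1}$ is essentially bounded away from zero, $\dot A\in L^2(0,T)$, and for all smooth $\phi$ and all $t\le T$,
\[
\scal{u_t-u_0,\phi}=\int_0^t\big(\tfrac12\scal{u_s,\Delta\phi}+\dot A_s\scal{\hat\chi_s,\phi}\big)\,ds .
\]
\end{definition}

\begin{theorem}[Hydrodynamic Limit]\label{thm:hydro}
Assume (H1) and (H2). Then $\{u^N\}_N$ is tight in $D([0,T],C(\T))$, and every limit point is concentrated on weak solutions of \eqref{eq:pde} started at $u_0$. A weak solution is determined by $u_0$ and $A$. In particular, if $N^{-2}\sup_{t\le T}|Y(h^N_t)-y_0|\to0$ in probability, then $u^N_t\to P_tu_0$ uniformly on $[0,T]\times\T$, in probability.
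\end{theorem}

\subsection{Non-Equilibrium Fluctuations}

For $\phi\in\mathcal S(\T):=C^\infty(\T)$, define the fluctuation field, the rescaled area and the rescaled area chain by
\[
\HH^N_t(\phi):=\sqrt N\scal{u^N_t-P^N_tu^N_0,\phi},\qquad
\YY^N_t:=\HH_t^N(1),\qquad X^N_s:=\frac{y_{\lfloor sN^3\rfloor}-y_0}{N^{3/2}} .
\]
With this centring $\HH^N_0=0$. Any fluctuation of the initial condition is transported by $P^N_t$ and can be added back. The density fluctuation field is half the gradient of $\HH^N$.

\begin{theorem}[Non-Equilibrium Fluctuations]\label{thm:flucts}
Assume (H1), and (H2) with $V_N=o(N)$. Suppose that $X^N$ converges in law in $D([0,\infty),\mathbb R)$ to a continuous process $X$. Let $u_t=P_tu_0$ and
\[
\YY_t:=X_{\vartheta(t)},\qquad\vartheta(t):=\frac14\int_0^t\scal{\chi_s,1}\,ds .
\]
Then $\HH^N$ converges in law in $D([0,T],\mathcal S'(\T))$ to the solution of
\begin{equation}\label{eq:spde}
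\partial_t\HH_t=\tfrac12\Delta\HH_t+\sqrt{\chi_t}\,\dot\WW_t-\hat\chi_t\scal{\sqrt{\chi_t},\dot\WW_t}+\hat\chi_t\dot\YY_t,\qquad\HH_0=0,
\end{equation}
where $\dot\WW$ is a space-time white noise independent of $X$.
\end{theorem}

Writing $\bar\phi_s:=\scal{\hat\chi_s,\phi}$, equation \eqref{eq:spde} means that
\begin{equation}\label{eq:spdeweak}
\HH_t(\phi)-\frac12\int_0^t\HH_s(\Delta\phi)\,ds=\int_0^t\scal{\sqrt{\chi_s}(\phi-\bar\phi_s),d\WW_s}+\int_0^t\bar\phi_s\,d\YY_s .
\end{equation}
The function $\bar\phi$ is continuous and of bounded variation (see Section~\ref{sec:flucts}), so the last integral is defined by parts. Taking Fourier modes for $\phi$ shows that \eqref{eq:spdeweak} determines $\HH$.

We call a feedback \textit{restoring} if $(y-y_0)a_N(y)\ge0$ on $y_0+2\Z$. For such feedbacks, the next result shows that Theorem~\ref{thm:flucts} describes all limit points under (H1) alone.

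\begin{proposition}\label{prop:restoring}
For any sequence of restoring feedbacks, (H2) holds with $V_N\le\log2$, and $\{X^N\}_N$ is tight with continuous limit points.
\end{proposition}

\subsection{The Sign Feedback}

We now take $a_N(y)=\alpha_N\sgn(y)$ with $\alpha_N\in[0,1]$, and let $\tau_N$ be the first time at which $|Y|\le1$. Before $\tau_N$ the slopes form an ordinary asymmetric exclusion process. The following theorem describes what happens afterwards.

\begin{theorem}\label{thm:sign}
Suppose that $N^{3/2}\alpha_N\to\beta\in[0,\infty]$, that $K(h^N_0)\ge\kappa_0N$, and that $|Y(h_0^N)|$ is bounded by a power of $N$.
\begin{enumerate}[i)]
\item We have $\sup_{t\le T}\|u^N_{\tau_N+t}-P^N_tu^N_{\tau_N}\|_\infty\to0$ in probability.
\item Suppose that $u^N_{\tau_N}$ converges uniformly, in probability, to a deterministic profile $u_*$, and let $\chi_t=1-(\nabla P_tu_*)^2$. Then $\sqrt N(u^N_{\tau_N+t}-P^N_tu^N_{\tau_N})$ is asymptotically independent of the process up to time $\tau_N$. It converges in law in $D([0,T],\mathcal S'(\T))$ to the solution, started at zero, of
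\begin{align}
\partial_t\HH_t&=\tfrac12\Delta\HH_t+\sqrt{\chi_t}\,\dot\WW_t-\tfrac\beta2\chi_t\sgn(\HH_t(1))&&\text{if }\beta<\infty,\label{eq:critical}\\
\partial_t\HH_t&=\tfrac12\Delta\HH_t+\sqrt{\chi_t}\,\dot\WW_t-\hat\chi_t\scal{\sqrt{\chi_t},\dot\WW_t}&&\text{if }\beta=\infty.\label{eq:pinned}
\end{align}
\end{enumerate}
\end{theorem}

\begin{remark}
Equation \eqref{eq:pinned} covers all $0\le\gamma<\frac32$, as well as $\alpha_N=1$. Its solution satisfies
\[
\E[\HH_t(\phi)^2]=\int_0^t\Big(\scal{\chi_s,(P_{t-s}\phi)^2}-\frac{\scal{\chi_s,P_{t-s}\phi}^2}{\scal{\chi_s,1}}\Big)ds .
\]
The first term is the variance for symmetric exclusion. If $u_*$ is not constant, neither is $\chi_t$ for $t>0$. The second term is then nonzero for some $\phi$ of mean zero, so the density feels the feedback. If $u_*$ is constant, the last terms of \eqref{eq:critical} and \eqref{eq:pinned} are constant in space, and the density follows the Ornstein--Uhlenbeck equation of \cite{ghr25}. The role of $\gamma=\frac32$ for the area in equilibrium was already noted in \cite[Section~2.2]{ghr25}.
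\end{remark}

For $\gamma=1$ the two stages take place on the same time scale, and can be joined.

\begin{theorem}\label{thm:jump}
Let $\alpha_N=\tanh(1/N)$. Assume (H1), with $\sqrt N\|u^N_0-u_0\|_\infty\to0$ and $\scal{u_0,1}>0$. Let $u$ solve $\partial_tu=\frac12\Delta u-\frac12\chi$ until the time $\tau$ at which its area vanishes, and the heat equation afterwards. Then the finite-dimensional distributions of $\sqrt N\scal{u^N_t-u_t,\phi}$, indexed by $t\ne\tau$ and $\phi\in\mathcal S(\T)$, converge to those of the following Gaussian process $\HH$. On $[0,\tau)$,
\begin{equation}\label{eq:wasep}
\partial_t\HH_t=\tfrac12\Delta\HH_t+m_t\nabla\HH_t+\sqrt{\chi_t}\,\dot\WW_t,\qquad\HH_0=0 .
\end{equation}
At time $\tau$ it jumps to $\HH_\tau=\HH_{\tau-}-\hat\chi_\tau\HH_{\tau-}(1)$, and from then on it solves \eqref{eq:pinned}.
\end{theorem}

\section{Hydrodynamic Limit}\label{sec:hydro}

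In this section we assume (H1) and (H2), and we prove each estimate with the precision needed later for the fluctuations. We often drop the index $N$, and write $a$ for $a_N(Y)$. Constants $C,c>0$ may depend on $\kappa_0$, $C_0$, $T$ and a fixed smooth test function, but not otherwise on the feedback.

\subsection{Positive Density of Corners}\label{sec:corners}

The process can be constructed as follows. First sample the whole area chain. Then attach independent Poisson clocks of rate $N^2$ to the sites. When a clock rings, flip its site if it is a corner of the type required by the next unused step of the area chain. This gives the right rates because both types have $K/2$ corners. Conditionally on the area chain, each flip occurs at a uniformly chosen corner of a prescribed type. The number $n_t$ of flips up to time $t$ is bounded by a Poisson process $\Pi_t$ of rate $N^3$, independent of the area chain.

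\begin{lemma}\label{lem:corners}
There are $\kappa,c>0$, depending only on $\kappa_0$, such that the following holds for large $N$. For any feedback and any initial configuration with $K\ge\kappa_0N$, with probability at least $1-e^{-cN}$ we have $K\ge\kappa N$ during the first $e^{cN}$ flips.
\end{lemma}

\begin{proof}
Condition on the area chain, and let $\pi_n$ be the law of the slopes after $n$ flips. Flipping a uniform minimum preserves the measure with weights $K(\eta)$. Indeed, each of the $K(\eta')/2$ maxima of $\eta'$ gives a predecessor $\eta$, which contributes $K(\eta)\cdot2/K(\eta)$. The same is true for flipping a uniform maximum. Hence $\max_\eta\pi_n(\eta)/K(\eta)$ is non-increasing in $n$.

Let $\eps=\kappa_0^2/(16e^3)$ and $n=\lfloor\eps N\rfloor$. A flip changes $K$ by at most $2$, so $K\ge\kappa_0N/2$ during the first $n$ flips. Each sequence of $n$ sites therefore has probability at most $(4/(\kappa_0N))^n$. The final slopes and $y_n$ determine the final heights, and hence the parity of the number of flips at each site. By exponential generating functions, the number of sequences with prescribed parities is at most $n!\,z^{-n}(\cosh z)^N$ for any $z>0$. For $z^2=n/N$ this is at most $(enN)^{n/2}$. It follows that $\max\pi_n\le e^{-n}$, and so $\max\pi_k\le Ne^{-n}$ for all $k\ge n$.

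At most $2\sum_{i<\kappa N}\binom Ni$ slope configurations have $K<\kappa N$. For small $\kappa$ this number is at most $e^{\eps N/4}$, and a union bound concludes the proof.
\end{proof}

Call a configuration \textit{good} if $K\ge\kappa N$. The process is good throughout $[0,T]$ outside an event of exponentially small probability. We will discard this event when taking expectations of quantities bounded by a power of $N$.

We also set $a_N(y_0\pm2N^4)=\pm1$. This does not affect the first $N^4$ flips and does not increase $V_N$. We may therefore assume that the process lives on a finite communicating class, on which $Y$ takes at most $2N^4+1$ values.

\subsection{Entropy Production and Time Reversal}

Let $\mu_t$ be the law of $h_t$. Given $t$, $h$ and $x$, let $q=\mu_t(h)r_x(h)$ and $q'=\mu_t(h^x)r_x(h^x)$ be the probability fluxes in the two directions. Define, with $0/0=0$,
\[
b_x(t,h):=\frac{q-q'}{q+q'},\qquad\sigma:=N\sum_xr_xb_x^2,\qquad\lambda:=\sum_xr_xb_xj_x .
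\]
We write $\sigma_t$ and $\lambda_t$ for their values at $(t,h_t)$. Since $\sum_xr_x=K/2$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:cs}
\sum_xr_x|b_x|\le\sqrt\sigma,\qquad\lambda^2\le2\sigma .
\end{equation}
We denote by $\Ent$ the Shannon entropy of a random variable, and by $\eta(t)$ the slopes at time $t$.

\begin{lemma}\label{lem:production}
For $0\le s\le t\le T$,
\[
2N\int_s^t\E\sigma_r\,dr\le\Ent(\eta(t))-\Ent(\eta(s))+V_N+C\log N .
\]
In particular, $\int_0^T\E\sigma_t\,dt\le C$.
\end{lemma}

\begin{proof}
Write $Y_t=Y(h_t)$, and let $H_t=-\Ent(h_t)-\E\log w(Y_t)$. By detailed balance and the inequality $b\log\frac{1+b}{1-b}\ge2b^2$,
\[
-\dot H_t=\frac{N^2}2\sum_{h,x}(q-q')\log\frac q{q'}\ge N^2\sum_{h,x}(q+q')b_x^2=2N\,\E\sigma_t .
\]
The slopes and the area determine $h$, so $0\le\Ent(h_t)-\Ent(\eta(t))\le\Ent(Y_t)\le C\log N$. Reversibility of the area chain gives $\PP(y_n=y)\le w(y)$, whence
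\[
\PP(Y_t=y)\le\sum_n\PP(y_n=y)\,\PP(\Pi_t\ge n)\le(1+N^3t)\,w(y).
\]
Therefore $-V_N\le-\E\log w(Y_t)\le\log(1+N^3t)+\Ent(Y_t)$, and the claim follows.
\end{proof}

A deterministic family $g_x(t,h)$ is \textit{antisymmetric} if $g_x(t,h^x)=-g_x(t,h)$. The quantity $q(1-b_x)=2qq'/(q+q')$ is unchanged by $h\mapsto h^x$. Hence, at each fixed time, every such family satisfies
\begin{equation}\label{eq:ibp}
\E\sum_xr_x(1-b_x)g_x=0 .
\end{equation}
The next lemma is a pathwise version of this identity. We use Burkholder's inequality in the following form: if a martingale $M$ starts at zero and has jumps bounded by $d$, then $\|\sup_{t\le T}|M_t|\|_{L^k(\PP)}\le C_k(\|\scal M_T^{1/2}\|_{L^k(\PP)}+d)$ for $k\ge2$.

\begin{lemma}\label{lem:reversal}
Let $g$ be bounded, measurable and antisymmetric, and set
\[
I_t(g):=N^2\int_0^t\sum_x\big(r_x(1-b_x)g_x\big)(s,h_s)\,ds .
\]
Then, for $k\ge2$,
\[
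\Big\|\sup_{t\le T}|I_t(g)|\Big\|_{L^k(\PP)}\le C_k\Big\|\Big(N^2\int_0^T\sum_xr_xg_x^2\,ds\Big)^{1/2}\Big\|_{L^k(\PP)}+C_k\sup|g| .
\]
\end{lemma}

\begin{proof}
It suffices to argue on $[\eps,T]$, where $\mu_t$ is positive on the whole state space, and let $\eps\to0$. Let $S$ be the process that jumps by $\frac12((1-b_x)g_x)(s,h_{s-})$ when $x$ flips at time $s$. Then $S-\frac12I$ is a martingale, and its bracket grows at rate at most $N^2\sum_xr_xg_x^2$.

The time-reversed process is Markov, and moves from $h_s=h$ to $h_{s-}=h^x$ at rate
\[
N^2\frac{q'}{\mu_s(h)}=N^2r_x\frac{1-b_x}{1+b_x}.
\]
By antisymmetry of $b$ and $g$, this flip contributes $-\frac12((1+b_x)g_x)(s,h)$ to $S$. The increment of $S+\frac12I$ over $[t,T]$ is thus a martingale in reversed time. Its bracket grows at rate $\frac14N^2\sum_xr_x(1-b_x^2)g_x^2$. Now write $I=(S+\frac12I)-(S-\frac12I)$ and apply Burkholder's inequality to both terms.
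\end{proof}

\subsection{Dynkin's Martingales}

Let $\hat c_x:=Nc_x/K$, so that $R(\phi):=\scal{\hat c,\phi}$ is the average of $\phi$ over the corners. For a deterministic, possibly time-dependent $\phi$, let $M_t(\phi)$ be the compensated sum of $N^{-2}j_x\phi_s(x)$ over the flips $(s,x)$ up to time $t$. For time-independent $\phi$, Dynkin's formula and \eqref{eq:rates} give
\begin{equation}\label{eq:dynkin}
\scal{u^N_t-u^N_0,\phi}=\frac12\int_0^t\scal{u^N_s,\Delta_N\phi}\,ds-\int_0^taKR(\phi)\,ds+M_t(\phi).
\end{equation}

For a function $f(s,h)$, set
\[
J_t(f):=I_t(g)\ \text{ with }\ g_x=\frac{j_x}{2N^2}\big(f(h)+f(h^x)\big),\qquad
\Gamma f:=\frac12\sum_xr_x(1-b_x)j_xD_xf .
\]
Since $\sum_xr_xj_x=-aK$, we have the algebraic identity
\begin{equation}\label{eq:key}
-\int_0^taKf\,ds=J_t(f)+\int_0^t(\lambda f-\Gamma f)\,ds .
\end{equation}
It exchanges the coefficient $aK$, which can be of order $N$, for $\lambda$, which is bounded in $L^2(\PP\otimes dt)$. With $F:=\lambda\hat c-\Gamma\hat c$, equation \eqref{eq:dynkin} becomes
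\begin{equation}\label{eq:forced}
\scal{u^N_t-u^N_0,\phi}=\int_0^t\big(\tfrac12\scal{u^N_s,\Delta_N\phi}+\scal{F_s,\phi}\big)ds+M_t(\phi)+J_t(R(\phi)).
\end{equation}
A flip at $x$ changes $c_z$ only if $z=x\pm1$, and changes $K$ by at most $2$. On good configurations it follows that
\begin{equation}\label{eq:F}
\max_z\sum_x|D_x\hat c_z|\le C,\qquad\|F\|_\infty\le C(1+|\lambda|).
\end{equation}

Lemma~\ref{lem:reversal} gives
\begin{equation}\label{eq:J}
\E\sup_{t\le T}J_t(f)^2\le\frac CN\,\E\int_0^T\big(f^2+\max_x|D_xf|^2\big)ds+\frac C{N^4}\sup f^2 .
\end{equation}
For $f=R(\phi)$ we can say more. On all configurations we have $R(\phi)^2\le N\|\phi\|^2/K$ and $K(h^x)\ge K(h)/2$, so that $N^2\sum_xr_xg_x^2\le3\|\phi\|^2/N$. The bracket of $M(\phi)$ grows at rate at most $4\|\phi\|^2/N$. Hence, with a constant depending only on $k\ge2$,
\begin{equation}\label{eq:MJ}
\Big\|\sup_{t\le T}\big(|M_t(\phi)|+|J_t(R(\phi))|\big)\Big\|_{L^k(\PP)}\le\frac{C_k}{\sqrt N}\Big(\int_0^T\|\phi_s\|^2ds\Big)^{1/2}+\frac{C_k}{N^2}\sup|\phi| .
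\end{equation}
The term $\Gamma R(\phi)$ is an It\^o correction of order one, but its time integral is small.

\begin{lemma}\label{lem:ito}
For $\phi\in\mathcal S(\T)$, we have $\E\sup_{t\le T}\big|\int_0^t\Gamma R(\phi)\,ds\big|\le C/N$.
\end{lemma}

\begin{proof}
Write $R=R(\phi)=Q/K$, with $Q=\sum_x\phi_xc_x$. A direct computation gives
\[
j_xD_xQ=2c_x(\phi_{x+1}\eta_{x+2}-\phi_{x-1}\eta_{x-1}).
\]
Summing over $x$,
\[
\sum_xj_xD_xQ=\sum_x(\phi_{x-1}-\phi_x)\eta_x+\sum_x(\phi_x-\phi_{x+1})\eta_x\eta_{x+1}\eta_{x+2}=O(1).
\]
Taking $\phi=1$ shows that $\sum_xj_xD_xK=0$. On good configurations,
\[
D_xR=\frac{D_xQ-RD_xK}K+O(N^{-2})=O(N^{-1}).
\]
By \eqref{eq:rates} and \eqref{eq:cs}, we deduce that
\[
2\Gamma R=-aKf+O\Big(\frac{1+\sqrt\sigma}N\Big),\qquad f:=\frac1{K^2}\sum_x(D_xQ-RD_xK).
\]
Both $\sum_xD_xQ$ and $\sum_xD_xK$ are sums of bounded local functions. Thus $|f|\le C/N$ and $|D_xf|\le C/N^2$ on good configurations, and so $|\Gamma f|\le C/N$ there. The claim follows by applying \eqref{eq:key} and \eqref{eq:J} to this $f$.
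\end{proof}

\subsection{Energy Estimate}

Let $v$ solve $\partial_tv=\frac12\Delta_Nv+F$ with $v_0=u^N_0$. We split the slopes as
\[
\eta=p+\zeta,\qquad p(x):=N\big(v(x)-v(x-1)\big).
\]
Set $\mathcal E:=1+\int_0^T\|F_t\|^2dt$. By \eqref{eq:F} and Lemma~\ref{lem:production}, $\E\mathcal E\le C$.

\begin{proposition}\label{prop:energy}
The following holds.
\begin{enumerate}[i)]
\item We have $\sup_t\|p_t\|^2+\int_0^T\|\nabla_Np_t\|^2dt\le C\mathcal E$. For $\phi\in\mathcal S(\T)$, the total variation of $t\mapsto\scal{p_t^2,\phi}$ is at most $C\mathcal E$.
\item For all $t\le T$, $k\ge2$ and deterministic $\psi:\T_N\to\mathbb R$, we have $\|\scal{\zeta_t,\psi}\|_{L^k(\PP)}\le C_kN^{-1/2}\|\psi\|$.
\end{enumerate}
\end{proposition}

\begin{proof}
Summation by parts gives
\[
\frac d{dt}\scal{p^2,\phi}=-\scal{\nabla_N(\phi p),\nabla_Np+2F}.
\]
For $\phi=1$ the right-hand side is at most $-\frac12\|\nabla_Np\|^2+2\|F\|^2$. As $\|p_0\|=1$, this gives the first bound of i). The same identity then gives the second.

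By \eqref{eq:forced} and Duhamel's formula, $\scal{\zeta_t,\psi}=-M_t(\phi)-J_t(R(\phi))$, where $\phi_s=P^N_{t-s}\nabla_N\psi$ for $s\le t$. We have $\int_0^t\|\phi_s\|^2ds\le\|\psi\|^2$ and $\sup|\phi|\le2N^{3/2}\|\psi\|$, so ii) follows from \eqref{eq:MJ}.
\end{proof}

For a lattice function $f$, let $\ra f^\ell_x:=\ell^{-1}\sum_{i=1}^\ell f_{x+i}$ and $\la f^\ell_x:=\ra f^\ell_{x-\ell}$. Part ii) and telescoping give, respectively,
\begin{equation}\label{eq:blocks}
\E\|\ra\zeta^\ell\|^4\le C\ell^{-2},\qquad\|\ra p^\ell-p\|\le\frac\ell N\|\nabla_Np\| ,
\end{equation}
and likewise for left averages.

\subsection{Replacement Lemma}

\begin{lemma}[Replacement Lemma]\label{lem:replacement}
For $\phi\in\mathcal S(\T)$ there is a constant $C$ such that, for all $\delta\in(0,T]$,
\[
\limsup_{N\to\infty}\sqrt N\;\E\big\|\scal{2c-(1-p^2),\phi}\big\|_{L^2(0,\delta)}\le C\delta^{1/8}.
\]
\end{lemma}

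\begin{proof}
Let $e_t:=1+\E\sigma_t+\E\|\nabla_Np_t\|^2$, so that $\int_0^Te_t\,dt\le C$. Let $Q_\ell:=\scal{\la\eta^\ell\ra\eta^\ell,\phi}$. The quantity to be estimated is $\scal{p^2,\phi}-Q_1$. In the first two steps the time $t$ is fixed.

\smallskip\noindent\textit{Step 1: an integration by parts free of the bias.}
Let $G_x(h)$ be functions bounded by a power of $N$, and let $\tilde G_x=G_x-\scal{\hat c,G}$. Then $\sum_xc_x\tilde G_x=0$, so \eqref{eq:rates} gives $\sum_xj_xG_x=2\sum_xr_xj_x\tilde G_x$. Applying \eqref{eq:ibp} to $g_x=j_x(\tilde G_x(h)+\tilde G_x(h^x))$, we find
\[
\E\sum_xj_xG_x=2\,\E\sum_xr_xb_xj_x\tilde G_x-\E\sum_xr_x(1-b_x)j_xD_x\tilde G_x .
\]
Moreover $D_x\scal{\hat c,G}=\scal{D_x\hat c,G}+\scal{\hat c(h^x),D_xG}$. By \eqref{eq:cs} and \eqref{eq:F},
\begin{equation}\label{eq:ibp2}
\Big|\E\sum_xj_xG_x\Big|\le C\,\E\Big[(1+\sqrt\sigma)\max_x|G_x|+\sum_x\big(|D_xG_x|+\scal{|D_xG|,1}\big)\Big]+Ce^{-cN}.
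\end{equation}

\smallskip\noindent\textit{Step 2: doubling the block.}
Let $\ell\le N/8$, $W=Q_\ell-Q_{2\ell}$, and $\omega_i=\min(i,2\ell-i)/(2\ell)$ for $0<i<2\ell$. We have
\[
\ra\eta^\ell_x-\ra\eta^{2\ell}_x=-\sum_i\omega_ij_{x+i},\qquad\la\eta^\ell_x-\la\eta^{2\ell}_x=\sum_i\omega_ij_{x-i},
\]
and consequently
\[
W=\scal{j,\Psi},\qquad\Psi_z:=\sum_i\omega_i\big(\phi_{z+i}\ra\eta^{2\ell}_{z+i}-\phi_{z-i}\la\eta^\ell_{z-i}\big).
\]
The function $\Psi_z$ does not depend on $\eta_z$ or $\eta_{z+1}$. A flip changes a block average only if it occurs at an end of the block. Thus
\[
|\Psi_z|\le C\ell,\qquad D_z\Psi_z=0,\qquad\sum_x|D_x\Psi_z|\le C,\qquad|D_xW|\le\frac C{N\ell}.
\]
Each summand of $\Psi$ is a difference of nearby block averages. Writing $\eta=p+\zeta$ and using \eqref{eq:blocks}, we get
\[
\E\|\Psi\|\le C\ell\Big(\ell^{-1/2}+\frac\ell N\sqrt{e_t}\Big).
\]
Now \eqref{eq:ibp2} with $G_z=W\Psi_z/N$ yields
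\[
\E W^2\le\frac{C\ell}N\,\E\big[(1+\sqrt\sigma)|W|\big]+\frac C{N\ell}\,\E\|\Psi\|+\frac C{N^2}.
\]
By Young's inequality, $\E W^2\le C(N^{-1}\ell^{-1/2}+\ell^2N^{-2}e_t)$. Summing over dyadic scales, for $L\le N/8$ a power of two,
\begin{equation}\label{eq:dyadic}
\|Q_1-Q_L\|_{L^2(\PP)}\le C\Big(N^{-1/2}+\frac LN\sqrt{e_t}\Big).
\end{equation}

\smallskip\noindent\textit{Step 3: the last scale.}
Expand $Q_L$ using $\eta=p+\zeta$. By \eqref{eq:blocks} and Proposition~\ref{prop:energy},
\[
\big\|\scal{\la p^L\ra p^L-p^2,\phi}\big\|_{L^2(0,T)}\le\frac{CL}N\mathcal E,\qquad
\E\big\|\scal{\la\zeta^L\ra\zeta^L,\phi}\big\|_{L^2(0,\delta)}\le\frac{C\sqrt\delta}L .
\]
For the two cross terms we use the norms $\|f\|_{(r)}^2=\sum_{-N/2<k\le N/2}(1+k^2)^r|\hat f(k)|^2$, which block averaging does not increase. By duality and interpolation, each cross term is at most
\[
C\|p\|^{1/4}\|p\|_{(1)}^{3/4}\cdot\|\zeta\|_{(-3/4)} .
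\]
The first factor has norm at most $C\sqrt{\mathcal E}$ in $L^{8/3}(0,T)$. Proposition~\ref{prop:energy} ii), applied to the Fourier modes, gives $\E\|\zeta_t\|_{(-3/4)}^8\le CN^{-4}$. By H\"older's inequality, the cross terms have expected $L^2(0,\delta)$ norm at most $C\delta^{1/8}N^{-1/2}$.

Together with \eqref{eq:dyadic}, the total is at most $C(\delta^{1/8}N^{-1/2}+L/N+\sqrt\delta/L)$. Choose $L$ within a factor two of $\delta^{1/4}\sqrt N$.
\end{proof}

\subsection{Characterisation of the Limit Points}

\begin{proof}[Proof of Theorem~\ref{thm:hydro}]
By \eqref{eq:forced}, \eqref{eq:MJ} and Lemma~\ref{lem:ito}, for $\phi\in\mathcal S(\T)$,
\begin{equation}\label{eq:approx}
\scal{u^N_t-u^N_0,\phi}=\int_0^t\big(\tfrac12\scal{u^N_s,\Delta_N\phi}+\lambda_sR(\phi)\big)ds+o(1),
\end{equation}
uniformly in $t$, in probability. Here $\scal{u^N,\Delta_N\phi}$ and $R(\phi)$ are bounded, and $\E\int_0^T\lambda^2\le C$. Hence $\scal{u^N,\phi}$ is tight with continuous limit points. Since $u^N_t$ is $1$-Lipschitz, so is $u^N$ in $D([0,T],C(\T))$.

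Along a subsequence, realise the processes on one probability space so that, almost surely, $u^N\to u$ uniformly and $\|\lambda\|_{L^2(0,T)}$ stays bounded. For $\ell=\lfloor\eps N\rfloor$, \eqref{eq:blocks} gives
\[
\E\int_0^T\|p-\ra\eta^\ell\|^2dt\le C(\eps^2+\ell^{-1}).
\]
The function $\ra\eta^\ell$ is a difference quotient of $u^N$, so it converges uniformly to $(u(\cdot+\eps)-u)/\eps$. Letting $\eps\to0$,
\begin{equation}\label{eq:strong}
\E\int_0^T\|p_t-m_t\|_{L^2(\T)}^2\,dt\to0 .
\end{equation}
By Lemma~\ref{lem:replacement}, it follows that
\begin{equation}\label{eq:local}
2\scal{c,\phi}\to\scal{\chi,\phi}\quad\text{in }L^2(\PP\otimes dt).
\end{equation}
Because $0\le c_x\le1$, this extends to continuous functions $\phi$ of time and space, and to indicators of intervals. Lemma~\ref{lem:corners} now gives $\scal{\chi_t,1}\ge2\kappa$ for almost every $t$, and therefore
\begin{equation}\label{eq:Rlimit}
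R(\phi)\to\scal{\hat\chi,\phi}\quad\text{in }L^2(\PP\otimes dt).
\end{equation}
Along a further subsequence, \eqref{eq:approx} with $\phi=1$ shows that $\lambda$ converges weakly in $L^2(0,T)$ to $\dot A$, almost surely. Passing to the limit in \eqref{eq:approx}, we see that $u$ is a weak solution.

Finally, let $u,u'$ be weak solutions with the same $u_0$ and $A$, and let $f=u-u'$. The bounds in the definition give $\|\hat\chi-\hat\chi'\|\le C\|\nabla f\|$. As $f\in L^2(0,T;H^1)$ and $\partial_tf\in L^2(0,T;H^{-1})$,
\[
\frac d{dt}\|f\|^2\le-\|\nabla f\|^2+C|\dot A|\,\|f\|\,\|\nabla f\|\le C\dot A^2\|f\|^2 .
\]
Gronwall's inequality gives $f=0$.
\end{proof}

\section{Non-Equilibrium Fluctuations}\label{sec:flucts}

We now work under the hypotheses of Theorem~\ref{thm:flucts}. Since $\YY^N_t=X^N_{n_t/N^3}$ and $n_t\le\Pi_t$, the variables $\sup_{t\le T}|\YY^N_t|$ are tight. Theorem~\ref{thm:hydro} and \eqref{eq:strong}--\eqref{eq:Rlimit} therefore hold along the whole sequence, on any time horizon, with $u_t=P_tu_0$. The compensator of $n_t$ is $\frac12N^2\int_0^tK\,ds$, so $n_t/N^3\to\vartheta(t)$ uniformly, in probability. Hence
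\begin{equation}\label{eq:Ylimit}
(X^N,\YY^N)\Rightarrow(X,\YY).
\end{equation}

For $t>0$ the function $m_t$ is smooth. It satisfies $|m_t|<1$, because $|m_0|\le1$ and $m_0$ has mean zero. Also $\frac d{dt}\scal{\chi,\phi}=\scal{\nabla(\phi m),\nabla m}$ is integrable on $[0,T]$, and $\scal{\chi_t,1}\ge2\kappa$. Thus $\bar\phi$ is continuous and of bounded variation.

Let $\mathscr N^N_t(\phi):=\HH^N_t(\phi)-\frac12\int_0^t\HH^N_s(\Delta_N\phi)\,ds$. Using \eqref{eq:dynkin} for $\phi$ and for the constant $1$, we obtain
\begin{equation}\label{eq:decomposition}
\mathscr N^N_t(\phi)=\int_0^t\bar\phi_s\,d\YY^N_s+\mathscr M^N_t(\phi)+\mathscr B^N_t(\phi),
\end{equation}
where
\[
\mathscr M^N_t(\phi):=\sqrt N\,M_t(\phi-\bar\phi),\qquad\mathscr B^N_t(\phi):=-\sqrt N\int_0^taK\big(R(\phi)-\bar\phi_s\big)ds .
\]
The replacement lemma has exactly the order needed to keep $\mathscr B^N$ bounded. To make it vanish, we first show that $\lambda$ tends to zero at positive times.

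\subsection{Convergence of the Entropy}

Let $\mathsf s(m)$ be the entropy of a $\pm1$-valued variable with mean $m$. Note that $\mathsf s''(m)=-1/(1-m^2)$.

\begin{lemma}\label{lem:entropy}
For $0<\delta<T$, we have $\int_\delta^T|N^{-1}\Ent(\eta(t))-\scal{\mathsf s(m_t),1}|\,dt\to0$.
\end{lemma}

\begin{proof}
At a fixed time $t$, let $\mathcal F_x$ be generated by $\eta_1,\dots,\eta_x$. The chain rule reads
\begin{equation}\label{eq:chain}
\Ent(\eta)=\sum_{x=1}^N\E\,\mathsf s\big(\E[\eta_x\,|\,\mathcal F_{x-1}]\big).
\end{equation}
Fix $\eps\in(0,1)$, and let $N'=\lfloor(1-\eps)N\rfloor$, $B=\{N'+1,\dots,N-1\}$ and $K_B=\sum_{x\in B}c_x$.

We first use the flips in $B$ to show that the bias averages out given $\mathcal F_{N'}$. Let $G$ be $\mathcal F_{N'}$-measurable with $|G|\le1$. The family $j_xG\mathbf 1_{x\in B}$ is antisymmetric, and $|\sum_{x\in B}j_x|\le2$. So \eqref{eq:rates}, \eqref{eq:cs} and \eqref{eq:ibp} give
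\[
|\E[aK_BG]|\le1+2\,\E\sqrt{\sigma_t}.
\]
By \eqref{eq:local}, $K_B/N$ converges in $L^2(\PP\otimes dt)$ to $\frac12\int_{1-\eps}^1\chi_t$. This limit is deterministic and bounded away from zero on $[\delta,T]$. Therefore $\epsilon_N(t):=\sup_G|\E[aG]|$ tends to zero in $L^1(\delta,T)$.

Next let $1\le x\le z<N'$, and let $G$ be $\mathcal F_{x-1}$-measurable with $|G|\le1$. Write $j_z=2r_zj_z+2ac_z$. We apply \eqref{eq:ibp} at the single site $z$ to the first term, and the definition of $\epsilon_N$ to the second. This gives
\[
|\E[j_zG]|\le4\,\E\sqrt{\sigma_t/N}+2\epsilon_N(t)=:\epsilon_N'(t),
\]
and $\epsilon_N'\to0$ in $L^1(\delta,T)$. By telescoping, for fixed $\ell$ and $x\le N'-\ell$,
\[
\E\big|\E[\eta_x-\ra\eta^\ell_x\,|\,\mathcal F_{x-1}]\big|\le\ell\,\epsilon_N'(t).
\]
Combining this with \eqref{eq:blocks} and \eqref{eq:strong}, we obtain
\[
\limsup_{N\to\infty}\int_\delta^T\frac1N\sum_{x=1}^N\E\big|\E[\eta_x\,|\,\mathcal F_{x-1}]-m_t(x/N)\big|\,dt\le C(\eps+\ell^{-1/2}).
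\]
Since $\eps$ and $\ell$ are arbitrary and $\mathsf s$ is uniformly continuous, the claim follows from \eqref{eq:chain}.
\end{proof}

\begin{proposition}\label{prop:lambda}
For $0<\delta<T$, we have $\E\int_\delta^T\lambda_t^2\,dt\to0$.
\end{proposition}

\begin{proof}
It suffices to show that every subsequence has a further subsequence along which the claim holds. By Lemma~\ref{lem:entropy} on a larger interval, we may thus assume that $N^{-1}\Ent(\eta(t))\to\scal{\mathsf s(m_t),1}$ at two times $t_1\in(0,\delta)$ and $t_2>T$. All time integrals below are over $[t_1,t_2]$. Set
\[
\psi:=\frac{\nabla m}\chi,\qquad\mathcal I:=\int\scal{\chi,\psi^2}\,dt,\qquad\tilde b_x:=b_x-\frac{j_x\psi_x}{2N}.
\]
The function $\psi$ is smooth on this interval. Since $r_xj_x^2=4r_x$,
\begin{equation}\label{eq:square}
N\sum_xr_x\tilde b_x^2=\sigma-\sum_xr_xb_xj_x\psi_x+\scal{r,\psi^2}.
\end{equation}
We integrate the expectation of each term on the right.

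Along the heat flow, $\frac d{dt}\scal{\mathsf s(m),1}=\frac12\scal{\chi,\psi^2}$. As $V_N=o(N)$, Lemma~\ref{lem:production} gives
\[
\limsup_{N\to\infty}\int\E\sigma\,dt\le\tfrac14\mathcal I .
\]
For the second term, \eqref{eq:ibp} gives $\E\sum_xr_xb_xj_x\psi_x=\E\sum_xr_xj_x\psi_x=\E N^2\mathcal L^N\scal{u^N,\psi}$. Its integral is
\[
\Big[\E\scal{u^N_t,\psi_t}\Big]_{t_1}^{t_2}-\int\E\scal{u^N,\partial_t\psi}\,dt\ \longrightarrow\ \int\scal{\partial_tu,\psi}\,dt=\tfrac12\mathcal I .
\]
The expectations converge because $\sup_t\|u_t^N\|_\infty$ is bounded in $L^2(\PP)$, by \eqref{eq:forced} with $\phi=1$. For the third term, \eqref{eq:rates} and a summation by parts show that $\scal{r,\phi}=\frac12\scal{c,\phi}+O(N^{-1})$ for smooth $\phi$. By \eqref{eq:local}, its integral tends to $\frac14\mathcal I$.

The three contributions cancel, so the left-hand side of \eqref{eq:square} tends to zero in $L^1(\PP\otimes dt)$. Finally,
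\[
\lambda=\sum_xr_x\tilde b_xj_x+2\scal{r,\psi}.
\]
The square of the first term is at most $2N\sum_xr_x\tilde b_x^2$. The second term converges in $L^2(\PP\otimes dt)$ to $\frac12\scal{\chi,\psi}=\frac12\int_\T\nabla m=0$.
\end{proof}

\subsection{The Nonlinear Term}

\begin{proposition}\label{prop:nonlinear}
For $\phi\in\mathcal S(\T)$, we have $\sup_{t\le T}|\mathscr B^N_t(\phi)|\to0$ in probability.
\end{proposition}

\begin{proof}
Write $R=R(\phi)$, and define
\[
\tilde R_t:=\frac{\scal{1-p_t^2,\phi}}{\max\{\scal{1-p_t^2,1},2\kappa\}},\qquad\Lambda_t:=\sqrt N\int_0^t\lambda_s\,ds .
\]
Identity \eqref{eq:key} with $f=R-\bar\phi$ gives
\[
\mathscr B^N_t(\phi)=\sqrt NJ_t(R-\bar\phi)-\sqrt N\int_0^t\Gamma R\,ds+\sqrt N\int_0^t\lambda(R-\tilde R)\,ds+\int_0^t(\tilde R-\bar\phi)\,d\Lambda .
\]
The first term vanishes by \eqref{eq:J} and \eqref{eq:Rlimit}, as $D_xR=O(N^{-1})$ on good configurations. The second vanishes by Lemma~\ref{lem:ito}.

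For the third term, note that on good configurations
\[
|R-\tilde R|\le C|\scal{2c-(1-p^2),\phi}|+C|\scal{2c-(1-p^2),1}| .
\]
So the bound of Lemma~\ref{lem:replacement} holds for $R-\tilde R$. Uniformly in $t$, the third term is at most
\[
\|\lambda\|_{L^2(0,T)}\sqrt N\|R-\tilde R\|_{L^2(0,\delta)}+\|\lambda\|_{L^2(\delta,T)}\sqrt N\|R-\tilde R\|_{L^2(0,T)} .
\]
By Proposition~\ref{prop:lambda}, this tends to zero in probability as $N\to\infty$ and then $\delta\to0$.

It remains to treat the last term. Equation \eqref{eq:forced} with $\phi=1$ reads
\[
\Lambda=\YY^N-\sqrt N\big(M(1)+J(1)\big).
\]
Apply \eqref{eq:MJ} with $k=4$ to the indicator of a time interval of length $\delta$. It shows that the oscillation of $\sqrt N(M(1)+J(1))$ on that interval has fourth moment at most $C(\delta^2+N^{-6})$. By a union bound and \eqref{eq:Ylimit}, $\Lambda$ is tight in $C([0,T])$.

Let $f=\tilde R-\bar\phi$. By Proposition~\ref{prop:energy} i), both $\sup|f|$ and the total variation of $f$ are at most $C\mathcal E^2$. Moreover $\|f\|_{L^1(0,T)}\to0$ in probability. Let $\Lambda^\delta$ be the piecewise linear interpolation of $\Lambda$ with mesh $\delta$, where $T/\delta$ is an integer. Integrating by parts,
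\[
\sup_{t\le T}\Big|\int_0^tf\,d\Lambda\Big|\le C\mathcal E^2\sup|\Lambda-\Lambda^\delta|+\frac2\delta\sup|\Lambda|\;\|f\|_{L^1(0,T)} .
\]
This also tends to zero in probability as $N\to\infty$ and then $\delta\to0$.
\end{proof}

\subsection{The Martingale Part}

We use the martingale central limit theorem \cite[Theorem~7.1.4]{ek86}. Consider $\mathbb R^d$-valued martingales started at zero, with continuous predictable brackets and with jumps bounded by constants tending to zero. If the brackets converge in probability at each time to a continuous deterministic function, then the martingales converge in law to the continuous Gaussian martingale with that bracket.

\begin{proposition}\label{prop:martingale}
Jointly with $X^N$, and jointly for finitely many $\phi\in\mathcal S(\T)$, the processes $\mathscr M^N(\phi)$ converge in law to $\int_0^\cdot\scal{\sqrt{\chi_s}(\phi-\bar\phi_s),d\WW_s}$, with $\WW$ independent of $X$.
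\end{proposition}

\begin{proof}
Let $R^+(\phi)$ and $R^-(\phi)$ be the averages of $\phi$ over the minima and over the maxima. On good configurations,
\[
R^\pm(\phi)=R(\phi)\pm\frac1{2K}\sum_xj_x\phi_x=R(\phi)+O(N^{-1}).
\]
Let $\tilde{\mathscr M}^N(\phi)$ be the sum over flips of $N^{-3/2}j_x(\phi_x-R^\pm(\phi))$, evaluated just before the flip, where $\pm$ is the sign of $j_x$. This is a martingale. Its difference from $\mathscr M^N(\phi)$ is a martingale with bracket at most $4\int_0^T\max_\pm|R^\pm(\phi)-\bar\phi|^2ds$. By \eqref{eq:Rlimit} and Doob's inequality, the difference vanishes uniformly in time.

Now enlarge the filtration by revealing the whole area chain at time zero. By the construction of Section~\ref{sec:corners}, the type $\pm$ of the next flip is then known, and each corner of that type flips at rate $N^2$. Thus $\tilde{\mathscr M}^N(\phi)$ is still a martingale. Its jumps are $O(N^{-3/2})$, and its bracket is
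\[
\int_0^t\frac{2K}N\big(R^\pm(\phi^2)-R^\pm(\phi)^2\big)ds\ \longrightarrow\ \int_0^t\scal{\chi_s,(\phi-\bar\phi_s)^2}\,ds
\]
in probability, by \eqref{eq:local} and \eqref{eq:Rlimit}. Cross brackets follow by polarisation, and the central limit theorem applies.

To obtain independence, let $\Xi$ be a continuous functional on $D([0,\infty),\mathbb R)$ with values in $[1,2]$. Change the measure by the density $\Xi(X^N)/\E\,\Xi(X^N)$. This density is bounded and measurable at time zero, so it affects neither the martingale property nor the convergence of the brackets. The limit law of $\tilde{\mathscr M}^N$ is therefore the same for every $\Xi$, which proves the independence.
\end{proof}

\subsection{Characterisation of the Limit Point}

We recall from \cite{mit83} that a sequence of processes is tight in $D([0,T],\mathcal S'(\T))$ if and only if its evaluation at each test function is tight. In that case, with probability arbitrarily close to one, the processes stay in a fixed bounded subset of some Sobolev space of negative order.

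\begin{proof}[Proof of Theorem~\ref{thm:flucts}]
Since $\bar\phi$ is continuous and of bounded variation, the map $\YY\mapsto\int_0^\cdot\bar\phi\,d\YY$ is continuous in the uniform norm. By \eqref{eq:Ylimit}, \eqref{eq:decomposition} and Propositions~\ref{prop:nonlinear} and~\ref{prop:martingale}, $\mathscr N^N$ therefore converges in law in $D([0,T],\mathcal S'(\T))$ to the right-hand side of \eqref{eq:spdeweak}.

Let $\mathsf e_k(z)=e^{2\pi ikz}$ and $\nu^N_k=N^2(1-\cos(2\pi k/N))$, so that $\nu_k^N\to2\pi^2k^2$. The definition of $\mathscr N^N$ gives
\[
\HH^N_t(\mathsf e_k)=\mathscr N^N_t(\mathsf e_k)-\nu^N_k\int_0^te^{-\nu^N_k(t-s)}\mathscr N^N_s(\mathsf e_k)\,ds .
\]
Hence any finite family of Fourier modes of $\HH^N$ converges to that of the solution of \eqref{eq:spdeweak}. Moreover $\sup_t|\HH^N_t(\mathsf e_k)|\le2\sup_t|\mathscr N^N_t(\mathsf e_k)|$. With probability arbitrarily close to one, uniformly in $N$, the right-hand side is bounded by a fixed polynomial in $|k|$. The high modes of a smooth test function are thus negligible, and the theorem follows.
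\end{proof}

\appendix

\section{The Area Chain}\label{app:area}

\begin{proof}[Proof of Proposition~\ref{prop:restoring}]
For $y\ge y_0$ define $w(y+2)=w(y)(1-a_N(y))/(1+a_N(y+2))$, and proceed symmetrically for $y\le y_0$. On each side the first ratio is at most $2$ and the others are at most $1$. So $V_N\le\log2$.

Let $z_n=|y_n-y_0|/2$. We can couple it with a simple random walk $S$ so that $z_{n+1}-z_n\le S_{n+1}-S_n$ whenever $z_n>0$. Then
\begin{equation}\label{eq:rise}
z_k-z_n\le1+\max_{n\le i\le k}(S_k-S_i)\qquad\text{for }n\le k .
\end{equation}
Fix $s,\eps>0$. By Donsker's theorem, $N^{-3/2}\max_{n\le sN^3}z_n$ is tight. Also, the probability that $z$ rises by $\eps N^{3/2}$ within $\delta N^3$ steps, before step $sN^3$, vanishes as $N\to\infty$ and then $\delta\to0$.

To control falls, reflect $z$ at level $\lfloor LN^{3/2}\rfloor$. For large $L$, this changes the first $sN^3$ steps with small probability, and \eqref{eq:rise} still holds. The expected hitting time of zero from any state is now at most $L^2N^3$. So for large $s'$, with high probability, the excursion in progress at step $sN^3$ ends before step $s'N^3$.

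An excursion of $(y_n)$ from $y_0$ crosses each edge equally often in both directions. Reversing every excursion in time therefore preserves the law of the chain. A fall by $\eps N^{3/2}$ is first completed within a single excursion, and reversal turns it into a rise before step $s'N^3$. Fast falls are thus as unlikely as fast rises. This controls the modulus of continuity of $|X^N|$, and hence that of $X^N$, which changes sign only by passing through zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sign}]
By comparison with simple random walk, $\tau_N$ occurs within $e^{cN}$ flips with probability tending to one. By Lemma~\ref{lem:corners}, $K(h_{\tau_N})\ge\kappa N$ with probability tending to one. The profiles with $|Y|\le1$ lie in a compact subset of $C(\T)$. By the strong Markov property and a subsequence argument, it suffices to treat deterministic initial configurations that satisfy (H1) and $|y_0|\le1$. This reduction also gives the asymptotic independence, since the limit law will depend only on $u_*$ and $\beta$.

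For such initial data the feedback is restoring, so i) follows from Proposition~\ref{prop:restoring} and Theorem~\ref{thm:hydro}. For ii) we identify the limit points $X$ of $X^N$.

Let $\beta=\infty$. Summing the identity $\E[y_{n+1}^2-y_n^2]=4-4\alpha_N\E|y_n|$ gives
\[
\E\int_0^s|X^N_r|\,dr\le\frac{s}{N^{3/2}\alpha_N}+o(1).
\]
Hence $X=0$, and \eqref{eq:spde} becomes \eqref{eq:pinned}.

Let $\beta<\infty$. The martingale part of $X^N$ converges to $2B$, with $B$ a standard Brownian motion. Its drift is $-2N^{3/2}\alpha_N\sgn(y_n)$ per unit time, which is bounded. So $X$ is a semimartingale with bracket $4s$, and by the occupation formula it spends no time at zero. We may then pass to the limit in the drift, obtaining
\[
dX=-2\beta\sgn(X)\,ds+2\,dB .
\]
This equation is unique in law by Girsanov's theorem. After the time change $\vartheta$, the process $\YY$ has drift $-\frac\beta2\scal{\chi,1}\sgn(\YY)$ and bracket $\int\scal{\chi,1}\,dt$. The martingale part of \eqref{eq:spdeweak} then has bracket with derivative
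\[
\scal{\chi,(\phi-\bar\phi)^2}+\bar\phi^2\scal{\chi,1}=\scal{\chi,\phi^2}.
\]
Since $\HH(1)=\YY$, this is \eqref{eq:critical}.
\end{proof}

\section{Fluctuations Across the Switching Time}\label{app:jump}

Before $\tau$, Theorem~\ref{thm:jump} is the central limit theorem for weakly asymmetric exclusion \cite{dps89,dg91}. We need it for heights on the torus and uniformly in time, so we first derive that version from G\"artner's transform \cite{gar88}.

\begin{proof}[Proof of Theorem~\ref{thm:jump}]
Take $T>\tau$. Let $Z_t=P_te^{u_0}$ and $\tilde u_t=\log Z_t-t/2$. Then $\partial_t\tilde u=\frac12\Delta\tilde u-\frac12\tilde\chi$ with $\tilde\chi=1-(\nabla\tilde u)^2$, and $\tilde u=u$ on $[0,\tau]$.

Let $\tilde u^N$ be the process with feedback $\alpha_N\sgn(y+LN^2)$, where $L>T$ is an integer, coupled so that $\tilde u^N=u^N$ until $\tau_N$. It satisfies (H2). By \eqref{eq:dynkin}, its area $\scal{\tilde u^N,1}$ has a drift bounded by one and a vanishing martingale part. With probability tending to one, $\tilde u^N$ therefore stays bounded and its bias stays equal to $\alpha_N$ on $[0,T]$. We stop the martingales below if either property fails.

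Put $d_N=1/\cosh(1/N)$ and $Z^N_t=\exp(\tilde u^N_t+N^2(1-d_N)t)$. Checking maxima, minima and non-corners separately gives
\[
dZ^N=\tfrac12d_N\Delta_NZ^N\,dt+dM^N .
\]
The martingales $M^N(x)$ are orthogonal and have jumps $O(N^{-1})$. Their brackets grow at rate $(2c_x+O(N^{-1}))Z^N(x)^2$.

Let $\mathscr Z^N_t=\sqrt N(Z^N_t-P^N_{d_Nt}Z^N_0)$. For $1\le|k|\le N/2$, its $k$-th Fourier mode is a stochastic convolution with decay rate of order $k^2$. By Burkholder's inequality, the supremum of this mode over a time interval of length $k^{-2}$ has $L^8(\PP)$ norm at most $C/|k|$. Its supremum over $[0,T]$ thus has second moment at most $C|k|^{-3/2}$, which is summable. The zero mode is a martingale with bounded bracket. Comparing Fourier multipliers, and using that $Z^N_0$ is uniformly Lipschitz, we also get $\sup_t\|P^N_{d_Nt}Z^N_0-Z_t\|=o(N^{-1/2})$.

In particular $\tilde u^N\to\tilde u$, so \eqref{eq:local} identifies the limits of the brackets. By the martingale central limit theorem and the bound on the modes, $\sqrt N(Z^N-Z)$ converges in $D([0,T],L^2(\T))$ to the solution of
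\[
\partial_t\mathscr Z=\tfrac12\Delta\mathscr Z+Z\sqrt{\tilde\chi}\,\dot\WW,\qquad\mathscr Z_0=0 .
\]
Now expand the logarithm, noting that $N^2(1-d_N)=\frac12+O(N^{-2})$. We find that $\tilde\HH^N:=\sqrt N(\tilde u^N-\tilde u)$ converges in $D([0,T],L^1(\T))$ to the continuous process $\tilde\HH=\mathscr Z/Z$. On $[0,\tau]$ this process solves \eqref{eq:wasep}.

The area of $\tilde u$ is strictly decreasing, with derivative $-\frac12\scal{\chi_\tau,1}$ at $\tau$, while $\scal{\tilde u^N_{\tau_N},1}=O(N^{-2})$. Hence $\tau_N\to\tau$ and, jointly with $\tilde\HH^N$,
\[
\sqrt N(\tau_N-\tau)\Rightarrow\frac{2\tilde\HH_\tau(1)}{\scal{\chi_\tau,1}} .
\]
For $t>\tau$, Duhamel's formula for $\tilde u$ gives
\[
\sqrt N\big(P_{t-\tau_N}u^N_{\tau_N}-u_t\big)=P_{t-\tau_N}\tilde\HH^N_{\tau_N}-\frac{\sqrt N}2\int_\tau^{\tau_N}P_{t-s}\tilde\chi_s\,ds
\ \Rightarrow\ P_{t-\tau}\big(\tilde\HH_\tau-\hat\chi_\tau\tilde\HH_\tau(1)\big).
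\]
Against a smooth test function, replacing $P$ by $P^N$ on the left costs $o(1)$. The remaining part of the field is $\sqrt N(u^N_t-P^N_{t-\tau_N}u^N_{\tau_N})$. By Theorem~\ref{thm:sign} with $u_*=u_\tau$ and $\beta=\infty$, it converges to an independent solution of \eqref{eq:pinned} started from zero at time $\tau$. Adding the two parts completes the proof.
\end{proof}

\end{document}
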